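\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\intensity}{int}
\newcommand{\acts}{\curvearrowright}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
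\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof that Poisson processes have maximal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a nondiscrete, noncompact, unimodular, locally compact second
countable group. A theorem of Ab\'ert and Mellick says that no free
probability measure preserving action of $G$ costs more than a Poisson point
process on $G$. We give a short and self-contained proof. The main step
removes independent random labels from a connected factor graph by a first
moment argument. The proof uses neither weak convergence nor Palm theory, and
it does not require $G$ to be compactly generated.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a nondiscrete, noncompact, unimodular, locally compact
second countable group, and $\lambda$ is a fixed Haar measure on it.

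An \emph{invariant point process} is a random locally finite subset of $G$
whose law is preserved by left translations. Its \emph{cost} measures how few
edges per unit volume suffice to connect its points by an equivariant rule.
Suitably normalised, this number depends only on the underlying probability
measure preserving (pmp) action, and it makes sense for every essentially free
(for short, \emph{free}) pmp action of $G$, see \cite{AM,Car}. It extends the
cost of Levitt \cite{Lev} and Gaboriau \cite{Gab}. We write $\PPP_t$ for the
law of the Poisson point process of intensity $t$ on $G$, and also for the
corresponding action. Our purpose is to give a simple proof of the following
result.

\begin{thm}[Ab\'ert--Mellick, Theorem 1.2 of \cite{AM}]\label{main}
For every free pmp action $G\acts(X,\mu)$ and every $t>0$,
\[
    \cost(X)\leq\cost(\PPP_t).
\]
The actions $\PPP_t$ are themselves free. Thus they have maximal cost among
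free pmp actions, and $\cost(\PPP_t)$ is the same for all $t$.
\end{thm}

The theorem reduces fixed price one to a statement about a single process. It
is used in this way for $G\times\ZZ$ in \cite{AM}, for higher rank semisimple
Lie groups by Fr\k{a}czyk, Mellick and Wilkens \cite{FMW}, and for products of
noncompact compactly generated unimodular groups by Slutsky \cite{Slu}. We do
not revisit these applications here.

The proof in \cite{AM} follows the one of Ab\'ert and Weiss \cite{AW} for
finitely generated groups and has two halves. First, a second moment argument
shows that a free point process, with independent and identically distributed
(IID) labels put on its points, is a weak limit of factors of the unlabelled
process. Second, cost is shown to be semicontinuous along suitable weak
limits. This half needs convergence of Palm measures, continuity sets,
equivariant Delone sets and a compactness argument. It is carried out for
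compactly generated $G$, as is the more general monotonicity theorem of
\cite{FMW}. We replace both halves by a direct proof of the next statement,
whose terms are defined in Sections \ref{costsection} and \ref{labelsection}.

\begin{thm}\label{labels}
Let $\Pi$ be a point factor of a free pmp action of $G$, and let $\sG$ be a
graphing of $\Pi$ that may use IID labels on the points. For every $\e>0$
there is a graphing $\sH$ of $\Pi$ that uses no labels and whose edge
intensity satisfies $\norm{\sH}\leq\norm{\sG}+\e$.
\end{thm}

The idea is to secure connectivity \emph{before} removing the randomness. We
replace $\sG$ by a graph that reads only nearby labels, and repair it so that
it makes a prescribed family of connections for \emph{every} labelling. Then
we colour the points so that nearby points get different colours, and draw one
random label for each colour. A local rule cannot tell these labels from IID
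ones, so the average edge intensity is exactly what it was. That is the only
quantity left to control, and hence some outcome of the draw is good enough.
Summing over a sequence of such families of connections, with summable errors,
takes the place of compact generation.

Several ingredients are borrowed. Labelling the pieces of a fine Borel
partition at random is the idea of \cite{AW}; it was developed further by
Tucker-Drob \cite{TD1} and Hatami, Lov\'asz and Szegedy \cite{HLS}. In
particular, Theorem \ref{labels} follows from \cite{TD1} for finitely
generated groups, and from \cite{AM,FMW} for compactly generated ones. Our
colouring is the usual countable colouring of a locally finite Borel graph
\cite{KST}. Approximating a graphing and adding the connections that fail is
how Kechris \cite{Kec} proves semicontinuity of cost, and exhaustions were
used to study the cost of infinitely generated groups in \cite{TD2}. Lemma
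\ref{move} is Gaboriau's induction argument \cite[Proposition II.6]{Gab} (see
also \cite{Khe}), and the gluing along Voronoi cells in Section
\ref{poissonsection} comes from \cite{AM}. All of these are proved below in
the form we need. Our contribution is the way they are combined in Section
\ref{labelsection}.

\medskip
In Section \ref{costsection} we define cost and show how to move a graphing
from one point set to another. In Section \ref{labelsection} we prove Theorem
\ref{labels}. In Section \ref{poissonsection} we deduce Theorem \ref{main}.

\section{Point factors and their cost}\label{costsection}

Fix a bounded Borel set $U\subset G$ with $\lambda(U)=1$, where boundedness
refers to a fixed left-invariant metric $d$ that induces the topology of $G$
and has compact closed balls $B(g,r)$. Such a metric exists by \cite{Str}. Let
$\MM$ be the standard Borel space of locally finite subsets of $G$.

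To break ties, fix a Borel injection $T:G\to\RR$. We say that $g$ is
\emph{closer to $z$} than $h$ if the pair $(d(z,g),T(z^{-1}g))$ precedes
$(d(z,h),T(z^{-1}h))$ lexicographically. This relation is preserved by left
translations, and every nonempty locally finite set has a unique closest point
to $z$. Listing a configuration by closeness to the identity enumerates it in
a Borel way, and this makes all the constructions below Borel. Actions are
Borel actions on standard probability spaces, and we discard invariant null
sets when convenient.

\begin{defn}
A \emph{point factor} of a pmp action $G\acts(X,\mu)$ is an equivariant Borel
map $\Pi:X\to\MM$ which is almost surely nonempty and has finite
\emph{intensity} $\intensity\Pi=\EE|\Pi\cap U|$.

A \emph{factor graph} on $\Pi$ is a Borel and equivariant choice of a set of
edges $\sG(x)\subseteq\Pi(x)\times\Pi(x)$. Edges are directed, but paths may
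use them in either direction. We call $\sG$ a \emph{graphing} of $\Pi$ if it
almost surely connects all of $\Pi(x)$. The \emph{edge intensity} of $\sG$ is
\[
    \norm{\sG}=\EE\,\#\{(g,h)\in\sG \mid g\in U\}.
\]
\end{defn}

\begin{example}
The identity map, or the map that forgets marks, is a point factor of any
nonempty invariant point process of finite intensity. Moreover, every free pmp
action has a point factor. Indeed, by Forrest's theorem (\cite{For}, see also
\cite[Theorem 4.2]{KPV}) there are a Borel set $Y\subseteq X$ and an identity
neighbourhood $W$ such that $GY$ is conull and the action map $W\times Y\to X$
is injective. The set $\Pi(x)=\{g\mid g^{-1}x\in Y\}$ is then uniformly
separated and almost surely nonempty.
\end{example}

Unimodularity enters through the mass transport principle, which we use in the
following form.

\begin{lem}\label{mtp}
Suppose each edge $e$ of a factor graph $\sG$ is given a location
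$\ell(e)\in G$ in a Borel and equivariant way. Then the expected number of
edges located in $U$ is $\norm{\sG}$.
\end{lem}

\begin{proof}
Let $m(A,A')$ be the expected number of edges that start in $A$ and are
located in $A'$, so that $m(sA,sA')=m(A,A')$ for $s\in G$. For each $g\in G$,
the sets $\{s\mid g\in sU\}=gU^{-1}$ and $\{s\mid g\in s^{-1}U\}=Ug^{-1}$ have
measure one by unimodularity. Tonelli's theorem gives
\[
    \norm{\sG}=m(U,G)=\int_G m(U,sU)\,d\lambda(s)
    =\int_G m(s^{-1}U,U)\,d\lambda(s)=m(G,U).\qedhere
\]
\end{proof}

\begin{lem}\label{move}
Let $\Pi$ and $\Upsilon$ be point factors of the same pmp action. For every
graphing $\sG$ of $\Upsilon$ there is a graphing $\sH$ of $\Pi$ with
\[
    \norm{\sH}-\intensity\Pi\leq\norm{\sG}-\intensity\Upsilon.
\]
\end{lem}

\begin{proof}
Add to $\sG$ an edge from each point of $\Pi\setminus\Upsilon$ to the closest
point of $\Upsilon$. The result is a graphing $\sK$ of $\Pi\cup\Upsilon$ with
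$\norm{\sK}=\norm{\sG}+\intensity(\Pi\setminus\Upsilon)$. We will contract it
onto $\Pi$.

For $v\in\Upsilon\setminus\Pi$, consider the neighbours of $v$ whose graph
distance to $\Pi$ in $\sK$ is smaller than that of $v$, and let $p(v)$ be the
one closest to $v$. Let $e_v$ be the edge $(v,p(v))$ if this belongs to $\sK$,
and $(p(v),v)$ otherwise. The edge $e_v$ determines $v$, as its endpoint of
larger graph distance to $\Pi$. So by Lemma \ref{mtp} the set $\sF$ of these
edges has $\norm{\sF}=\intensity(\Upsilon\setminus\Pi)$.

For $v\in\Pi\cup\Upsilon$, let $\rho(v)$ be the point at which the sequence
$v,p(v),p^2(v),\ldots$ reaches $\Pi$, and put
\[
    \sH=\{(\rho(a),\rho(b))\mid(a,b)\in\sK\setminus\sF\}.
\]
The map $\rho$ fixes $\Pi$ and collapses each edge of $\sF$ to a point, so
$\sH$ is a graphing of $\Pi$. Locating the edge $(a,b)$ at $\rho(a)$ in Lemma
\ref{mtp}, we get
\[
    \norm{\sH}\leq\norm{\sK\setminus\sF}
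    =\norm{\sG}+\intensity(\Pi\setminus\Upsilon)-\intensity(\Upsilon\setminus\Pi)
    =\norm{\sG}+\intensity\Pi-\intensity\Upsilon.\qedhere
\]
\end{proof}

\begin{defn}
The \emph{cost} of a free pmp action $G\acts(X,\mu)$ is given by
\[
    \cost(X)-1=\inf_{\sG}\norm{\sG}-\intensity\Pi,
\]
where $\Pi$ is a point factor and $\sG$ runs over its graphings. By Lemma
\ref{move}, the choice of $\Pi$ is irrelevant.
\end{defn}

\begin{remark}
This is the cost of \cite{AM}. There one represents the action as a point
process, which amounts to a particular choice of $\Pi$, and uses undirected
graphs, measured by $\frac12\EE\sum_{g\in\Pi\cap U}\deg(g)$. By Lemma
\ref{mtp}, this quantity equals $\norm{\sG}$ for any equivariant orientation
$\sG$, and it is at most $\norm{\sG}$ for the undirected graph underlying an
arbitrary $\sG$. Orientations exist by freeness: direct each edge $\{g,h\}$ by
comparing $g^{-1}x$ and $h^{-1}x$ in a Borel linear order on $X$.
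\end{remark}

\section{Independent labels do not lower the cost}\label{labelsection}

Fix a free pmp action $G\acts(X,\mu)$, a point factor $\Pi$, and a standard
probability space $(L,\kappa)$ of labels. We may assume that for every $x$ the
set $\Pi(x)$ is nonempty and the points $g^{-1}x$, for $g\in\Pi(x)$, are
distinct.

\begin{defn}
The \emph{labelled action} is the pmp action of $G$ on pairs $(x,\xi)$, where
$x$ has law $\mu$ and, given $x$, the labels $\xi=(\xi_g)_{g\in\Pi(x)}$ are
IID with law $\kappa$. Translating a pair moves each label along with its
point. A factor graph on $\Pi$ for this action is called \emph{labelled}, and
one that depends on $x$ alone is called \emph{unlabelled}. A labelled graph is
understood to be defined for all pairs $(x,\xi)$, if necessary as the empty
graph on an invariant null set.

We say that a factor graph $\sG$ \emph{spans} a factor graph $\sB$ if, almost
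surely, the endpoints of every edge of $\sB$ are joined by a path in $\sG$.
\end{defn}

Theorem \ref{labels} will follow by applying the next lemma countably many
times.

\begin{lem}\label{key}
Let $\sA$ and $\sB$ be unlabelled factor graphs on $\Pi$, and let $\sG$ be a
labelled one. Suppose that $\norm{\sB}$ and $\norm{\sG}$ are finite and that
$\sA\cup\sG$ spans $\sB$. Then for every $\e>0$ there is an unlabelled factor
graph $\sH$ such that $\sA\cup\sH$ spans $\sB$ and
$\norm{\sH}\leq\norm{\sG}+\e$.
\end{lem}

\begin{proof}
Write $\PP_x$ for probability over the labels, with $x$ held fixed.

\medskip\noindent\textbf{Step 1: making the graph local.}
For $r\in\NN$ and a pair $e=(g,h)$ of points of $\Pi(x)$, let $p_r(e)$ be the
probability that $e\in\sG$ when the labels in $B(g,r)$ are kept and all the
others are resampled. This is defined for every $(x,\xi)$ and is invariant
under translations, so
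\[
    \sG_r=\{e\mid p_r(e)>1/2\}
\]
is a labelled factor graph. Its edges starting at $g$ depend only on $x$ and
the labels in $B(g,r)$.

For fixed $x$ and $e$, the sequence $p_r(e)$ consists of the conditional
probabilities of the event $\{e\in\sG\}$ given more and more labels. By
L\'evy's zero--one law it converges almost surely to the indicator of that
event. Hence, almost surely,
\begin{equation}\label{eventually}
    \text{for each pair } e \text{ and all large } r,\qquad
    e\in\sG_r\iff e\in\sG.
\end{equation}
In particular $\PP_x[e\in\sG_r]\to\PP_x[e\in\sG]$. By Markov's inequality,
$\PP_x[e\in\sG_r]\leq2\,\PP_x[e\in\sG]$. Since $\norm{\sG}<\infty$, dominated
convergence gives
\[
    \norm{\sG_r}
    =\int_X\ \sum_{e\in(\Pi(x)\cap U)\times\Pi(x)}\PP_x[e\in\sG_r]\,d\mu(x)
    \longrightarrow\norm{\sG}.
\]

\medskip\noindent\textbf{Step 2: repairing it.}
Let $\sD_r$ be the set of edges $(g,h)\in\sB$ for which no path of
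$\sA\cup\sG_r$ with all its vertices in $B(g,r)$ joins $g$ to $h$. Almost
surely, the endpoints of each edge $(g,h)\in\sB$ are joined by a finite path
in $\sA\cup\sG$. For large $r$ this path lies in $B(g,r)$ and, by
\eqref{eventually}, in $\sA\cup\sG_r$. So each edge of $\sB$ lies in only
finitely many $\sD_r$. Since $\norm{\sB}<\infty$, dominated convergence gives
$\norm{\sD_r}\to0$.

Fix $r$ so large that $\sK=\sG_r\cup\sD_r$ satisfies
$\norm{\sK}\leq\norm{\sG}+\e$. By construction:
\begin{itemize}
    \item[(a)] for \emph{every} $x$ and \emph{every} labelling $\xi$, the
    endpoints of each edge of $\sB$ are joined by a path in $\sA\cup\sK$;
    \item[(b)] the edges of $\sK$ starting at $g$ depend only on $x$ and the
    labels in $B(g,2r)$.
\end{itemize}

\medskip\noindent\textbf{Step 3: choosing the labels.}
Identify $X$ with a Borel set of infinite binary sequences. Colour
$g\in\Pi(x)$ with the shortest prefix $c_x(g)$ of $g^{-1}x$ that is not a
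prefix of $h^{-1}x$ for any other point $h\in\Pi(x)\cap B(g,4r)$. There is
such a prefix because these finitely many sequences all differ from $g^{-1}x$.
The colouring is equivariant. Distinct points $g,h$ with $d(g,h)\leq4r$ get
different colours, since $c_x(h)$ is a prefix of $h^{-1}x$ and $c_x(g)$ is
not.

Let $u=(u_w)$ be a family of labels indexed by the countable set of finite
binary words. Give each point the label of its colour, and apply $\sK$:
\[
    \sH_u(x)=\sK\bigl(x,(u_{c_x(g)})_{g\in\Pi(x)}\bigr).
\]
For each fixed $u$ this is an unlabelled factor graph, and $\sA\cup\sH_u$
spans $\sB$ by (a).

Now let the $u_w$ be IID with law $\kappa$. For fixed $x$ and $g\in\Pi(x)$,
the points of $\Pi(x)\cap B(g,2r)$ have distinct colours, so the labels they
receive are IID with law $\kappa$. By (b), the expected number of edges
starting at $g$ is therefore the same in $\sH_u$ as in $\sK$. Summing over
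$g\in\Pi(x)\cap U$ and integrating over $x$, Tonelli's theorem yields
\[
    \EE_u\norm{\sH_u}=\norm{\sK}\leq\norm{\sG}+\e.
\]
Take $\sH=\sH_u$ for a value of $u$ at which $\norm{\sH_u}$ is at most its
mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{labels}]
We may assume that $\norm{\sG}<\infty$. Let $\sN_n$ consist of the edges from
each $g\in\Pi$ to the $n$ points of $\Pi$ closest to $g$ (or to all of them,
if there are fewer). These graphs are unlabelled, satisfy
$\norm{\sN_n}\leq n\intensity\Pi<\infty$, and increase to $\Pi\times\Pi$.
Hence $\norm{\sG\setminus\sN_n}\to0$. Put $\sA_0=\varnothing$, and choose a
subsequence $\sA_1,\sA_2,\ldots$ of $(\sN_n)$ with
\[
    \norm{\sG\setminus\sA_k}\leq2^{-k}\e\qquad\text{for all }k\geq1.
\]
For every $k\geq0$, the graph $\sA_k\cup(\sG\setminus\sA_k)$ contains the
graphing $\sG$, so it spans $\sA_{k+1}$. Lemma \ref{key}, applied to $\sA_k$,
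$\sA_{k+1}$ and $\sG\setminus\sA_k$, gives an unlabelled $\sH_k$ such that
\[
    \sA_k\cup\sH_k\text{ spans }\sA_{k+1}
    \qquad\text{and}\qquad
    \norm{\sH_k}\leq\norm{\sG\setminus\sA_k}+2^{-k}\e.
\]
Let $\sH=\bigcup_{k\geq0}\sH_k$. By induction on $k$, the graph $\sH$ spans
every $\sA_k$, so it is a graphing of $\Pi$. Finally,
\[
    \norm{\sH}\leq\norm{\sG}+\e+\sum_{k\geq1}2\cdot2^{-k}\e=\norm{\sG}+3\e.
\]
As $\e$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}
This section applies unchanged to a countably infinite group $G$ with counting
measure, $U=\{1\}$ and $\Pi(x)=G$. A graphing of the Bernoulli shift on
$[0,1]^G$ is then a labelled graphing of $\Pi$. So the Bernoulli shift has
maximal cost among free actions, whether or not $G$ is finitely generated.
\end{remark}

\section{No free action costs more than the Poisson process}
\label{poissonsection}

Recall that $\PPP_t$ is the law of the random element of $\MM$ whose point
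counts in disjoint Borel sets $A$ are independent and Poisson distributed with
means $t\lambda(A)$. It is invariant, has intensity $t$, and is almost surely
infinite because $\lambda(G)=\infty$. We use two textbook facts from
\cite[Chapters 3--5]{LP}.
\begin{description}
    \item[Gluing.] If $(V_i)$ is a countable Borel partition of $G$ and the
    $\omega_i$ are independent with law $\PPP_t$, then
    $\bigcup_i(\omega_i\cap V_i)$ has law $\PPP_t$.
    \item[Mecke formula.] For a Borel set $S\subseteq G^k$, the expected
    number of $k$-tuples of distinct points of the process that lie in $S$ is
    $t^k\lambda^{\otimes k}(S)$.
\end{description}

\begin{lem}\label{free}
The action $G\acts(\MM,\PPP_t)$ is free.
\end{lem}

\begin{proof}
Suppose an infinite configuration $\omega$ is fixed by some $\gamma\neq1$.
Choose $a\in\omega$ and $b\in\omega\setminus\{a,\gamma a,\gamma^{-1}a\}$. Then
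$(a,b,\gamma a,\gamma b)$ is a quadruple of distinct points of $\omega$ lying
in
\[
    S=\{(g_1,g_2,g_3,g_4)\in G^4\mid g_4=g_3g_1^{-1}g_2\}.
\]
This set is null, as $\lambda$ has no atoms. By the Mecke formula, almost
surely there is no such quadruple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a point factor $\Pi$ of $X$, and take $(L,\kappa)=(\MM,\PPP_t)$ as the
label space. For $g\in\Pi(x)$, let $V_g(x)$ be the \emph{Voronoi cell}
consisting of those $z\in G$ whose closest point in $\Pi(x)$ is $g$. The cells
form an equivariant Borel partition of $G$. Only finitely many of them meet a
given ball $B(1,r)$: if $V_g(x)$ does, then
$d(1,g)\leq2r+d(1,\Pi(x))$. Therefore
\[
    \Upsilon(x,\xi)=\bigcup_{g\in\Pi(x)}\bigl(g\xi_g\cap V_g(x)\bigr)
\]
is locally finite, and it is an equivariant function of $(x,\xi)$. Given $x$,
the sets $g\xi_g$ are independent with law $\PPP_t$, so by gluing $\Upsilon$
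has law $\PPP_t$. Thus $\Pi$ and $\Upsilon$ are both point factors of the
labelled action.

Let $\sG$ be any graphing of the Poisson process $\PPP_t$. Then
$\sG(\Upsilon(x,\xi))$ is a graphing of $\Upsilon$ with edge intensity
$\norm{\sG}$. Lemma \ref{move}, applied to the labelled action, turns it into
a labelled graphing $\sG'$ of $\Pi$ with
$\norm{\sG'}-\intensity\Pi\leq\norm{\sG}-t$. By Theorem \ref{labels},
\[
    \cost(X)-1\leq\norm{\sG'}-\intensity\Pi\leq\norm{\sG}-t.
\]
Taking the infimum over $\sG$ gives $\cost(X)\leq\cost(\PPP_t)$.

By Lemma \ref{free} we may take $X=\PPP_s$ for any $s>0$. So
$\cost(\PPP_s)\leq\cost(\PPP_t)$ for all $s,t>0$, and these costs are all
equal.
\end{proof}

\begin{thebibliography}{FMW23}

\bibitem[AM22]{AM}
M.~Ab\'ert and S.~Mellick,
Point processes, cost, and the growth of rank in locally compact groups,
\emph{Israel J. Math.} 251 (2022). arXiv:2102.07710.

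\bibitem[AW13]{AW}
M.~Ab\'ert and B.~Weiss,
Bernoulli actions are weakly contained in any free action,
\emph{Ergodic Theory Dynam. Systems} 33 (2013), 323--333.

\bibitem[Car23]{Car}
A.~Carderi,
Asymptotic invariants of lattices in locally compact groups,
\emph{C. R. Math. Acad. Sci. Paris} 361 (2023).

\bibitem[For74]{For}
P.~Forrest,
On the virtual groups defined by ergodic actions of $\RR^n$ and $\ZZ^n$,
\emph{Adv. Math.} 14 (1974), 271--308.

\bibitem[FMW23]{FMW}
M.~Fr\k{a}czyk, S.~Mellick and A.~Wilkens,
Poisson--Voronoi tessellations and fixed price in higher rank,
arXiv:2307.01194.

\bibitem[Gab00]{Gab}
D.~Gaboriau,
Co\^ut des relations d'\'equivalence et des groupes,
\emph{Invent. Math.} 139 (2000), 41--98.

\bibitem[HLS14]{HLS}
H.~Hatami, L.~Lov\'asz and B.~Szegedy,
Limits of locally--globally convergent graph sequences,
\emph{Geom. Funct. Anal.} 24 (2014), 269--296.

\bibitem[Kec10]{Kec}
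A.~S.~Kechris,
\emph{Global aspects of ergodic group actions},
Mathematical Surveys and Monographs 160, American Mathematical Society, 2010.

\bibitem[KST99]{KST}
A.~S.~Kechris, S.~Solecki and S.~Todorcevic,
Borel chromatic numbers,
\emph{Adv. Math.} 141 (1999), 1--44.

\bibitem[Khe25]{Khe}
A.~Khezeli,
Products of infinite countable groups have fixed price one,
arXiv:2509.08325.

\bibitem[KPV15]{KPV}
D.~Kyed, H.~D.~Petersen and S.~Vaes,
$L^2$-Betti numbers of locally compact groups and their cross section
equivalence relations,
\emph{Trans. Amer. Math. Soc.} 367 (2015), 4917--4956.

\bibitem[LP17]{LP}
G.~Last and M.~Penrose,
\emph{Lectures on the Poisson process},
Cambridge University Press, 2017.

\bibitem[Lev95]{Lev}
G.~Levitt,
On the cost of generating an equivalence relation,
\emph{Ergodic Theory Dynam. Systems} 15 (1995), 1173--1181.

\bibitem[Slu26]{Slu}
R.~Slutsky,
A product-neighbourhood criterion for fixed price one,
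arXiv:2607.20273.

\bibitem[Str74]{Str}
R.~A.~Struble,
Metrics in locally compact groups,
\emph{Compositio Math.} 28 (1974), 217--222.

\bibitem[TD12]{TD2}
R.~D.~Tucker-Drob,
Shift-minimal groups, fixed price 1, and the unique trace property,
arXiv:1211.6395.

\bibitem[TD15]{TD1}
R.~D.~Tucker-Drob,
Weak equivalence and non-classifiability of measure preserving actions,
\emph{Ergodic Theory Dynam. Systems} 35 (2015). arXiv:1202.3101.

\end{thebibliography}

\end{document}
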